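\documentclass[12pt]{amsart}
\usepackage{fullpage,amssymb}
\newcommand{\R}{\mathbf R}
\newcommand{\E}{\mathbf E}
\newcommand{\cA}{\mathcal A}
\newcommand{\cG}{\mathcal G}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\cO}{\mathcal O}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\tr}{tr}
\renewcommand{\Re}{\operatorname{Re}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\numberwithin{equation}{section}

\begin{document}
\title{Every Prime Number Race with $C\log q$ Contestants is Biased}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A race among $r$ reduced residue classes mod $q$ is unbiased if each of the $r!$ orderings of their prime counting functions has logarithmic density $1/r!$. Rubinstein and Sarnak conjectured that the only unbiased races with $r\ge3$ are those on cosets of subgroups of order three. Feuerverger and Martin confirmed this for the nonsquares mod 8 and mod 12, and later authors treated specially chosen classes to large moduli.

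Under the usual hypotheses on the zeros of Dirichlet $L$-functions, we prove the conjecture for every modulus $q$ and every set of $r\ge C\log q$ classes, where $C$ is an absolute constant. More precisely, every unbiased race contains a positive proportion of classes whose subset products are all distinct. For prime $q$, we also show that almost all races among at least $257\log\log\log q$ squares, or nonsquares, are biased.

\medskip\noindent{\it Key words and phrases:} Chebyshev's bias, Shanks--R\'enyi race, cumulants, dissociated sets.
\end{abstract}
\maketitle

\section{Introduction and Summary.}

Chebyshev noticed that the primes appear to favor the class $3$ over the class $1$ modulo $4$. The general form of his question concerns a set $A=\{a_1,\dots,a_r\}$ of reduced residue classes mod $q$ and the inequalities
\begin{equation}\label{race}
\pi(x;q,a_1)>\pi(x;q,a_2)>\dots>\pi(x;q,a_r).
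\end{equation}
Write GRH for the Riemann hypothesis for Dirichlet $L$-functions, and LI for the hypothesis that the nonnegative ordinates of the nontrivial zeros of primitive Dirichlet $L$-functions are linearly independent over the rationals. (A proof of GRH was recently announced; see \cite{Liu}. We keep it among our hypotheses.) Assuming both, Rubinstein and Sarnak \cite{RS} proved that the set of $x$ satisfying \eqref{race} has a positive logarithmic density $\delta_{q;a_1,\dots,a_r}$. Put
\[
\Delta(A)=\sum_{\sigma\in S_r}\Big|\delta_{q;a_{\sigma(1)},\dots,a_{\sigma(r)}}-\frac1{r!}\Big|.
\]
We call $A$ {\it unbiased} if $\Delta(A)=0$, and {\it biased} otherwise. Subsets of unbiased sets are unbiased. By \cite{RS}, a square and a nonsquare always form a biased pair. An unbiased set must therefore be {\it pure}, meaning that it consists only of squares or only of nonsquares.

Pure pairs are unbiased, as are cosets of subgroups of order three. The conjecture of Rubinstein and Sarnak, in the form recorded in \cite[Conjecture 1]{Lam}, is that no other set with $r\ge2$ is unbiased. Feuerverger and Martin \cite[Theorem 1]{FeM} found the first biased pure sets, showing by a rigorous computation that $\{3,5,7\}$ mod $8$ and $\{5,7,11\}$ mod $12$ are biased. Lamzouri \cite{Lam} constructed biased pure sets of each fixed size $r\ge3$ for all large $q$. He also proved the conjecture for large $q$ when the $a_i$ are fixed integers and some ratio $a_i/a_j$ is $-1$ or a prime power. Lin and Martin \cite{LM} gave sharper asymptotics for certain triples. Following Harper and Lamzouri \cite{HL}, Ford, Harper and Lamzouri \cite{FHL} constructed races with $r/\log q\to\infty$ in which some densities are not even of order $1/r!$.

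In these results for large moduli, the bias comes from an exceptional covariance between two contestants, and the classes are chosen so that such a covariance is present. Our main theorem places no condition on the classes or on the modulus.

\begin{theorem}\label{T1}
Assume GRH and LI. There is an absolute constant $C$ such that, for every $q\ge3$, every set $A$ of $r\ge C\log q$ reduced residue classes mod $q$ is biased. If $A$ is pure, then
\[
\Delta(A)>\exp\Big(-\frac{12(\log q)^2}{\log(r/\log q)}\Big).
\]
\end{theorem}

The number $\log q$ can be replaced by a quantity depending only on the multiplicative structure of $A$. A set of reduced classes is {\it dissociated} if its subsets have distinct products mod $q$. Let $d(A)$ be the largest size of a dissociated subset of $A$, so that $2^{d(A)}\le\phi(q)$.

\begin{theorem}\label{T2}
Assume GRH and LI. There is an absolute constant $C$ such that every set $A$ of $r\ge2$ reduced residue classes mod $q$ with $r\ge Cd(A)$ is biased. If $A$ is pure, then $\Delta(A)>q^{-20d(A)}$.
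\end{theorem}

If $A$ is a coset of a subgroup, or a geometric progression $\{a,at,\dots,at^{r-1}\}$, then its subsets have at most $(r+1)(r^2+1)$ different products, and so $d(A)\ll\log r$. Thus {\it all cosets and all geometric progressions whose size exceeds an absolute constant are biased, for every modulus}. For large moduli, a single multiplicative relation is enough.

\begin{theorem}\label{T3}
Assume GRH and LI. Let $k\ge2$, and let $q$ be sufficiently large in terms of $k$. If a set of at least $16^k$ reduced residue classes mod $q$ contains distinct $a_1,\dots,a_{2k}$ with $a_1\cdots a_k\equiv a_{k+1}\cdots a_{2k}\pmod q$, then it is biased.
\end{theorem}

For typical sets we can go far below the range of Theorem \ref{T1}.

\begin{theorem}\label{T4}
Assume GRH and LI. Let $q$ tend to infinity through the primes. Uniformly for $257\log\log\log q\le r\le(q-1)/2$, the proportion of $r$-element sets of squares mod $q$ that are biased tends to $1$. The same holds for nonsquares.
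\end{theorem}

We do not prove the whole conjecture. Section 6 describes what remains, and shows that the information used for Theorem \ref{T1} cannot lower its threshold by more than a factor of order $\log\log q$.

Our method uses mixed cumulants of high order in place of covariances. In an unbiased race, the outcomes of disjoint two-way races behave like independent fair coins. In Section 2 we deduce that the corresponding mixed cumulants are abnormally small (Theorem \ref{T5}). In Section 3 we show that this forces the product sets of $A$ to grow rapidly. Theorems \ref{T1} and \ref{T2} are proved in Section 4, and Theorems \ref{T3} and \ref{T4} in Section 5. Both GRH and LI are in force from now on.

\section{Analytic Consequences of the Absence of Bias.}

The aim of this section is Theorem \ref{T5}, stated in Section 2.5. Sections 2.1 and 2.2 express the absence of bias in terms of Gaussian integrals. Section 2.3 supplies the algebraic identity that recovers cumulants from these integrals, and Section 2.4 deals with covariances.

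\subsection{Notation and Background Results.}
Throughout, $q$ exceeds a large absolute constant, and implied constants are absolute unless indicated. We write
\[
\phi=\phi(q),\qquad N=\phi\log q,
\]
so that $q\le N\le q^2$. For a nonprincipal character $\chi$ mod $q$, of conductor $q_\chi$, let $\gamma$ run over the ordinates of the nontrivial zeros of $L(s,\chi)$, and put $\alpha_\gamma=2(\frac14+\gamma^2)^{-1/2}\le4$. By LI, no $\gamma$ is zero.

Rubinstein and Sarnak \cite{RS} (see also \cite[Section 2.1]{FeM}) showed that $\delta_{q;a_1,\dots,a_r}=\Pr(X_{a_1}>\dots>X_{a_r})$, where the random variables $X_a$ are almost surely distinct and
\begin{equation}\label{RSf}
\E\exp\Big(-i\sum_{a\in A}\xi_aX_a\Big)=\exp\Big(i\sum_{a\in A}c(q,a)\xi_a\Big)\prod_{\chi\ne\chi_0}\prod_{\gamma>0}J_0\Big(\alpha_\gamma\Big|\sum_{a\in A}\chi(a)\xi_a\Big|\Big).
\end{equation}
Here $J_0$ is the Bessel function, and $c(q,a)+1$ is the number of square roots of $a$ mod $q$. In particular, $c(q,a)$ is constant on pure sets.

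By the classical zero-counting formula \cite[Chapter 16]{Dav}, there is an absolute $T_0\ge2$ such that
\begin{equation}\label{count}
T\log(q_\chi T)\ll\#\{\gamma:|\gamma|\le T\}\ll T\log(qT)\qquad(T\ge T_0).
\end{equation}
Define $w_k(\chi)=\frac12\sum_\gamma\alpha_\gamma^{2k}$, summing over ordinates of both signs, and set $w_k(\chi_0)=0$. Let $\cG$ be the set of characters with $q_\chi>q^{1/4}$. From \eqref{count}, uniformly for $k\ge1$,
\begin{equation}\label{wk}
w_k(\chi)\ll16^k\log q\quad\text{for all }\chi,\qquad w_k(\chi)\gg T_0^{-2k}\log q\quad\text{for }\chi\in\cG.
\end{equation}
At most $q^{1/2}$ characters lie outside $\cG$. Orthogonality therefore gives, for distinct reduced classes $a,a'$,
\begin{equation}\label{orth}
\phi\le\sum_{\chi\in\cG}|\chi(a)-\chi(a')|^2\le\sum_\chi|\chi(a)-\chi(a')|^2=2\phi.
\end{equation}

Given distinct classes $a_1,a_1',a_2,a_2',\dots$, put
\[
z_i(\chi)=\chi(a_i)-\chi(a_i'),\qquad y_i(\chi,\theta)=\Re\big(e^{i\theta}z_i(\chi)\big).
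\]
Our central object, defined for a set $S$ of $2k$ indices, is
\begin{equation}\label{Ddef}
D(S)=\sum_\chi w_k(\chi)\int_0^{2\pi}\prod_{i\in S}y_i(\chi,\theta)\,\frac{d\theta}{2\pi}.
\end{equation}
We write $[m]=\{1,\dots,m\}$, $\xi^S=\prod_{i\in S}\xi_i$, and $1_S$ for the indicator vector of $S$. The Euclidean and $\ell^1$ norms of $\xi$ are $|\xi|$ and $|\xi|_1$.

\subsection{The function $\Phi$.}
For the rest of Section 2, let $2\le m=2k\le\frac1{10}\log q$, and let $a_1,a_1',\dots,a_m,a_m'$ be distinct elements of a pure set $A$. Put
\[
\sigma_i^2=\tfrac12\sum_\chi w_1(\chi)|z_i(\chi)|^2,\qquad Y_i=\frac{X_{a_i}-X_{a_i'}}{\sigma_i},\qquad \ell_\chi(\xi)=\sum_{i=1}^m\frac{z_i(\chi)\xi_i}{\sigma_i}.
\]
Then $\sigma_i^2\asymp N$ by \eqref{wk} and \eqref{orth}. By \eqref{RSf}, the characteristic function of $(Y_1,\dots,Y_m)$ is
\[
\Phi(\xi)=\prod_{\chi\ne\chi_0}\prod_{\gamma>0}J_0(\alpha_\gamma|\ell_\chi(\xi)|).
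\]

We expand its logarithm as in \cite{FiM} and \cite{Lam}. The positive zeros $x_1<x_2<\cdots$ of $J_0$ satisfy $4<x_1^2<6$ and $\sum x_n^{-2}=\frac14$, and $J_0(x)=\prod(1-x^2/x_n^2)$. Hence $\log J_0(x)=-\sum_{j\ge1}u_jx^{2j}$ for $|x|\le2$, with $12^{-j}\le u_j\le4^{-j}$. Pairing $\chi$ with $\bar\chi$, we obtain for $|\xi|_1\le\frac14\min\sigma_i$
\begin{equation}\label{logPhi}
\log\Phi(\xi)=-\sum_{j\ge1}u_j\sum_\chi w_j(\chi)|\ell_\chi(\xi)|^{2j}=-\frac{|\xi|^2}2+W(\xi),\qquad W(\xi)=\sum_\nu c_\nu\xi^\nu,
\end{equation}
say. Every monomial of $W$ has positive even degree, and the monomials $\xi_i^2$ do not occur, by the choice of $\sigma_i$. The polynomial $|\ell_\chi|^{2j}$ is majorized coefficientwise by $(2\sum\xi_i/\sigma_i)^{2j}$. So \eqref{wk} gives an absolute $C_1\ge1$ with
\begin{equation}\label{coef}
|c_\nu|\le N\Big(\frac{C_1}{\sqrt N}\Big)^{|\nu|}\frac{|\nu|!}{\nu!},\qquad\sum_{|\nu|=j}|c_\nu|\le N\Big(\frac{C_1m}{\sqrt N}\Big)^j,
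\end{equation}
where $|\nu|$ is the total degree of the multi-index $\nu$. We abbreviate $c_{1_S}$ to $c_S$. The average of $(\Re e^{i\theta}z)^{2k}$ over $\theta$ is $4^{-k}\binom{2k}k|z|^{2k}$, so \eqref{logPhi} shows that
\begin{equation}\label{cD}
c_{[m]}=-\frac{u_k4^k(k!)^2}{\sigma_1\cdots\sigma_m}\,D([m]).
\end{equation}

Set $R=(\log q)^4$.

\begin{lemma}\label{decay}
If $|\xi|_1\ge R$, then $|\Phi(\xi)|\le e^{-4|\xi|_1}$.
\end{lemma}

\begin{proof}
We have $-\log|J_0(x)|\gg\min(x^2,1)$ for real $x$. For $x>0$, consider the zeros with $|\gamma|\le T=\max(T_0,x)$. There are $\gg T$ of them, and each has $\alpha_\gamma\ge1/T$. Thus
\[
-\sum_\gamma\log|J_0(\alpha_\gamma x)|\gg x^2/T\gg\min(x^2,x).
\]
Let $v=(\sum\xi_i^2/\sigma_i^2)^{1/2}\gg|\xi|_1/\sqrt{mN}$. Since $\sum_\chi|\ell_\chi(\xi)|^2=2\phi v^2$ and each term is at most $4mv^2$, at least $\phi/(4m)$ characters have $|\ell_\chi(\xi)|\ge v$. As $\Phi^2$ is the product of the Bessel factors over ordinates of both signs, we get
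\[
-\log|\Phi(\xi)|\gg\frac\phi m\min(v^2,v)\gg|\xi|_1\min\Big(\frac R{m^2\log q},\frac{\phi}{m^{3/2}\sqrt N}\Big)\gg|\xi|_1\log q.\qedhere
\]
\end{proof}

When a nonempty $S\subset[m]$ has been fixed, we set $\xi_j=0$ for $j\notin S$. We then write $Q=[-R,R]^S$, let $\omega$ be the standard Gaussian probability measure on $\R^S$, and define
\[
\cO f(\xi)=\frac1{2^{|S|}\xi^S}\sum_{\epsilon\in\{\pm1\}^S}\epsilon^Sf(\epsilon\xi),\qquad I(S)=\int_Q\cO e^W\,d\omega,
\]
where $\epsilon\xi$ is the coordinatewise product. Note that \eqref{logPhi} holds on $Q$. The next lemma rests on a Fourier formula of the same kind as \cite[Theorem 4]{FeM}.

\begin{lemma}\label{signs}
If $\Delta(A)\le N^{-m}$, then $|I(S)|\le2^mN^{-m}$ for every nonempty $S\subset[m]$.
\end{lemma}

\begin{proof}
The product $\prod_{j\in S}\sgn Y_j$ is a function of the ordering of the $X_a$, takes the values $\pm1$, and sums to zero over all orderings. Its expectation is therefore at most $\Delta(A)$ in absolute value.

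Each $Y_j$ is distributed as $\sum_n s_n\cos\theta_n$, with independent uniform angles and $\sum s_n^2=2$. Since $\E e^{s\cos\theta}\le e^{s^2/4}$, we have $\E e^{|Y_j|}\le4$, and so $\E\prod_{j\in S}|Y_j|\le4m!$ by H\"older's inequality. The identity
\[
\cO\Phi(\xi)=i^{|S|}\,\E\prod_{j\in S}\frac{\sin\xi_jY_j}{\xi_j}
\]
now gives $|\cO\Phi|\le4m!$. Outside $Q$, Lemma \ref{decay} also gives $|\cO\Phi|\le e^{-4|\xi|_1}/|\xi^S|$. Taking the geometric mean of these bounds,
\[
\int_{\R^S\setminus Q}|\cO\Phi|\,d\xi\le(4m!)^{1/2}e^{-R}\Big(\int_\R e^{-|x|}|x|^{-1/2}dx\Big)^m\le e^{-R/2}\le N^{-m}.
\]
The integral $\int_{-T}^T\sin(xy)\,dx/x$ converges boundedly to $\pi\sgn y$. Hence
\[
\int_{\R^S}\cO\Phi\,d\xi=(i\pi)^{|S|}\,\E\prod_{j\in S}\sgn Y_j.
\]
The part of this integral over $Q$ equals $(2\pi)^{|S|/2}I(S)$. Thus $|I(S)|\le((\pi/2)^{m/2}+1)N^{-m}$, which suffices.
\end{proof}

\subsection{A multidimensional inversion formula.}
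Let $\cA=\R[t_1,\dots,t_m]/(t_1^2,\dots,t_m^2)$. Its elements are the sums $F=\sum_{B\subset[m]}F_Bt^B$, and we also write $[t^B]F$ for $F_B$. Elements without constant term are nilpotent, so any formal power series may be applied to them. Let $\vartheta_j=t_j\partial/\partial t_j$, which is a derivation of $\cA$.

Given $h_1,\dots,h_m\in\cA$ with constant term $1$, define
\[
\cL_T(F)=[t^T]\,F\prod_{l\in T}h_l,\qquad\Theta=\det\big(\delta_{lj}-h_l^{-1}\vartheta_jh_l\big)_{l,j\in[m]},
\]
where $\delta_{lj}$ is the Kronecker symbol. The following is a special case of Good's form of Lagrange inversion \cite{Good}; we include a proof.

\begin{lemma}\label{good}
For every $F\in\cA$ we have $F=\Theta\sum_{T\subset[m]}\cL_T(F)\,t^T\prod_{l\in T}h_l^{-1}$.
\end{lemma}

\begin{proof}
Clearly $\cL_\emptyset(\Theta)=1$. For $V\ne\emptyset$, setting $t_j=0$ for $j\notin V$ gives
\[
\cL_V(\Theta)=[t^V]\det(\delta_{lj}h_l-\vartheta_jh_l)_{l,j\in V}.
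\]
We claim that this vanishes. The right side is linear in each $h_l$, so we may take $h_l=t^{B_l}$. It is then zero unless the sets $B_l$, $l\in V$, are disjoint with union $V$. In that case it equals $\det(\delta_{lj}-1_{B_l}(j))$, which is zero because every column has sum zero.

The elements $G_T=\Theta t^T\prod_{l\in T}h_l^{-1}$ form a basis of $\cA$, since $G_T$ is $t^T$ plus terms of higher degree. We have $\cL_U(G_T)=0$ unless $T\subset U$, and then $\cL_U(G_T)=\cL_{U\setminus T}(\Theta)$. So the $\cL_U$ form the dual basis.
\end{proof}

\subsection{Analysis for two pairs.}
The bound \eqref{coef} is too weak for the covariances, so we treat them first.

\begin{lemma}\label{two}
If $\Delta(A)\le N^{-m}$, then $|c_S|R^{|S|}\le N^{-1/3}$ for every nonempty $S\subset[m]$.
\end{lemma}

\begin{proof}
By \eqref{coef}, $\sum_{|\nu|\ge4}|c_\nu|R^{|\nu|}\le N^{-1+o(1)}$. Since $c_S=0$ for odd $|S|$, only $|S|=2$ needs attention. In this case $W=W_0+(c_S+W_1)\xi^S$ on $Q$, where $W_0$ and $W_1$ are even in each variable and at most $N^{-1+o(1)}$ in absolute value. Therefore
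\[
\cO e^W=e^{W_0}\,\frac{\sinh((c_S+W_1)\xi^S)}{\xi^S}.
\]
Suppose that $|c_S|>N^{-1/2}$. Throughout $Q$, this function has the sign of $c_S$ and absolute value at least $|c_S|/2$. Then $|I(S)|\ge|c_S|/4$, contrary to Lemma \ref{signs}. Hence $|c_S|\le N^{-1/2}$.
\end{proof}

\subsection{Analysis for the general case.}
The trivial estimate for \eqref{Ddef} is $D(S)\ll64^kN$. The absence of bias removes the factor $N$.

\begin{theorem}\label{T5}
Assume GRH and LI. There is an absolute constant $C_2\ge1$ with the following property. Let $q$ be sufficiently large, let $1\le k\le\frac1{20}\log q$, and let $A$ be a pure set with $\Delta(A)\le N^{-2k}$. Then $|D([2k])|\le C_2^k$ for all distinct $a_1,a_1',\dots,a_{2k},a_{2k}'\in A$.
\end{theorem}

\begin{proof}
Choose an absolute $\tau>0$ with $C_1^2\sum_{b\ge1}b(b+1)(b+2)\tau^b\le\frac18$, and put
\[
\rho=\frac{\tau\sqrt N}{C_1m}=N^{1/2-o(1)},\qquad\|F\|=\sum_B|F_B|\rho^{|B|}\quad(F\in\cA).
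\]
This norm is submultiplicative, and $\sum_\nu|c_\nu|\rho^{|\nu|}\le N$ by \eqref{coef}. Every multi-index has a unique expression $\nu=1_B+2\beta$. Separating the cases $|\beta|=0$, $|\beta|=1$ and $|\beta|\ge2$, define
\[
K=\sum_Bc_Bt^B,\qquad g_l=\sum_Bc_{1_B+2\cdot1_{\{l\}}}t^B,\qquad E_\xi=\sum_B\sum_{|\beta|\ge2}c_{1_B+2\beta}\,\xi^{2\beta}t^B.
\]
The elements $K$ and $g_l$ have no constant term. If all $|\xi_l|\le R$, then
\begin{equation}\label{Exi}
\|E_\xi\|\le(R/\rho)^4N\le N^{-1+o(1)}.
\end{equation}
There are at most $m^b/b!$ sets $B$ of size $b$, so \eqref{coef} gives
\[
\|g_l\|\le\sum_j\|\vartheta_jg_l\|\le\sum_{b\ge1}b\,\frac{(m\rho)^b}{b!}\,N\Big(\frac{C_1}{\sqrt N}\Big)^{b+2}(b+2)!\le\frac18.
\]
We use Section 2.3 with
\begin{equation}\label{hl}
h_l=\frac1{\sqrt{2\pi}}\int_\R e^{x^2g_l}e^{-x^2/2}\,dx=(1-2g_l)^{-1/2}.
\end{equation}
Then $\|h_l^{-1}\|\le2$. The matrix $M$ with entries $M_{lj}=h_l^{-1}\vartheta_jh_l=(1-2g_l)^{-1}\vartheta_jg_l$ satisfies $\sum_j\|M_{lj}\|\le\frac16$ for each $l$. Consequently
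\[
\Theta=e^\Psi,\qquad\Psi=-\sum_{n\ge1}\frac{\tr M^n}n,\qquad\|\Psi\|\le m.
\]

We prove by induction on $|S|$ that every nonempty $S\subset[m]$ satisfies
\begin{equation}\label{ind}
\rho^{|S|}|c_S-\Psi_S|\le2^{-m}\qquad\text{and}\qquad\lambda_S:=\rho^{|S|}|\cL_S(e^K)|\le N^{-1/2}.
\end{equation}
Fix $S$, and assume \eqref{ind} for its nonempty proper subsets. Set $t_j=\xi_j=0$ for $j\notin S$. This increases no norm and does not affect the quantities in \eqref{ind} for subsets of $S$. The induction hypothesis shows that $K'=K-c_St^S$ has $\|K'\|\le m+1$.

The first step is to compare $I(S)$ with $\cL_S(e^K)$. Fix $\xi\in Q$ with $\xi^S\ne0$, and put
\[
P=K'+\sum_{l\in S}\xi_l^2g_l+E_\xi,\qquad\text{so that}\quad\|P\|\le m+2+|\xi|^2/8.
\]
Let $V$ be the series $W$ with the term $c_S\xi^S$ removed. Regarding $P$ as an ordinary polynomial of degree at most one in each $t_j$, we have $V(\epsilon\xi)=P(\epsilon\xi)$ for every sign vector $\epsilon$. The nonconstant monomials of $P$ have degree at least two, so
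\begin{equation}\label{Vsmall}
|V(\epsilon\xi)|\le\|E_\xi\|+(R/\rho)^2\|P\|\le N^{-1+o(1)}.
\end{equation}
Expand $e^{P(t)}=\sum_\nu p_\nu t^\nu$ as an ordinary power series. Then $\sum|p_\nu|\rho^{|\nu|}\le e^{\|P\|}$, and hence
\begin{equation}\label{OV}
\cO e^V(\xi)=\sum_\beta p_{1_S+2\beta}\,\xi^{2\beta}=[t^S]e^P+O\big(\rho^{-|S|}(R/\rho)^2e^{\|P\|}\big).
\end{equation}
With $x=c_S\xi^S$, we also have
\[
\cO e^W(\xi)=(\cosh x)\,\cO e^V(\xi)+\frac{\sinh x}{\xi^S}\cdot2^{-|S|}\sum_\epsilon e^{V(\epsilon\xi)}.
\]
Here $|x|\le N^{-1/3}$ by Lemma \ref{two}. Insert \eqref{Vsmall} and \eqref{OV}, and remove $E_\xi$ from the exponent by means of \eqref{Exi}. The result is
\[
\cO e^W(\xi)=[t^S]\exp\Big(K'+\sum_{l\in S}\xi_l^2g_l\Big)+c_S+O\Big(N^{-2/3}\big(\rho^{-|S|}e^{m+|\xi|^2/8}+|c_S|\big)\Big).
\]

The two main terms add up to $[t^S]\exp(K+\sum_{l\in S}\xi_l^2g_l)$, whose integral over $\R^S$ against $\omega$ is $\cL_S(e^K)$ by \eqref{hl}. Outside $Q$ we have $e^{(|\xi|^2-R^2)/8}\ge1$, so that region contributes at most
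\[
e^{-R^2/8}2^{m/2}\big(\rho^{-|S|}e^{m+1}+|c_S|\big)
\]
to this integral. Also $\int e^{m+|\xi|^2/8}d\omega\le4^m$. Therefore
\[
I(S)=\cL_S(e^K)+O\big(N^{-2/3}(4^m\rho^{-|S|}+|c_S|)\big).
\]
Since $\rho^{|S|}\le N^{m/2}$ and $m\ge2$, Lemma \ref{signs} yields
\begin{equation}\label{one}
\lambda_S\ll N^{-2/3}\big(4^m+\rho^{|S|}|c_S|\big).
\end{equation}

The second step is to bound $c_S$ in terms of $\lambda_S$. By Lemma \ref{good} and the induction hypothesis,
\[
e^{K-\Psi}=1+F+\cL_S(e^K)t^S,\qquad\|F\|\le N^{-1/2}\sum_{T\subset S}2^{|T|}\le3^mN^{-1/2}\le\tfrac12,
\]
where $F$ has no constant term. As $t^SF=0$, taking logarithms gives $K-\Psi=\log(1+F)+\cL_S(e^K)t^S$. Thus
\begin{equation}\label{other}
\rho^{|S|}|c_S-\Psi_S|\le2\cdot3^mN^{-1/2}+\lambda_S,
\end{equation}
and in particular $\rho^{|S|}|c_S|\le m+1+\lambda_S$. Substitute this into \eqref{one} and absorb the term $N^{-2/3}\lambda_S$ on the left. Since $4^m\le N^{1/7}$, we find that $\lambda_S\ll N^{-11/21}$, so $\lambda_S\le N^{-1/2}$. The right side of \eqref{other} is then at most $3^{m+1}N^{-1/2}\le2^{-m}$. This proves \eqref{ind}. No implied constant depends on $S$ or $m$, so one lower bound on $q$ serves for every step.

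Taking $S=[m]$ gives $|c_{[m]}|\le(m+1)\rho^{-m}$. By \eqref{cD},
\[
|D([m])|\le(m+1)3^k\Big(\frac{C_1}\tau\Big)^m\frac{m^m}{(k!)^2}\prod_{i=1}^m\frac{\sigma_i}{\sqrt N}.
\]
This is at most $C_2^k$, because $m^m\le(2e)^m(k!)^2$ and $\sigma_i\ll\sqrt N$.
\end{proof}

\section{Growth of Product Sets.}

Let $A^k$ be the set of products of $k$ elements of $A$, with repetitions allowed. We bound the mean square of $D(S)$ from below in terms of $|A^k|$, and compare the result with Theorem \ref{T5}. The argument uses Welch's inequality \cite{Welch}, and resembles the rank arguments for small-bias sample spaces in \cite{Alon}.

\subsection{An inequality for symmetric polynomials.}
Let $e_j$ be the $j$th elementary symmetric polynomial. The next lemma comes from the classical bound for the zeros of Krawtchouk polynomials.

\begin{lemma}\label{kraw}
If $2\le m=2k\le n$ and $x\in[-1,1]^n$, then
\[
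m!\,e_m(x)\ge2^{-k}(x_1+\dots+x_n)^m-2(16kn)^k.
\]
\end{lemma}

\begin{proof}
Replace the $x_i$ by independent random signs with means $x_i$. This preserves the mean of the left side and, by convexity, does not decrease the mean of the right side. So we may assume that $x\in\{\pm1\}^n$.

With $s=\sum x_i$ we then have $se_j=(j+1)e_{j+1}+(n-j+1)e_{j-1}$. Hence $j!\,e_j=\cK_j(s)$, where $\cK_0=1$, $\cK_1=s$ and
\[
\cK_{j+1}=s\cK_j-j(n-j+1)\cK_{j-1}.
\]
Thus $\cK_m$ is even. It is the characteristic polynomial of the symmetric tridiagonal matrix with zero diagonal and off-diagonal entries $\sqrt{j(n-j+1)}$, $1\le j<m$. It follows that $\cK_m(s)=\prod_{j=1}^k(s^2-s_j^2)$ with $0\le s_j^2\le4mn=8kn$. If $s^2\ge16kn$, then $\cK_m(s)\ge2^{-k}s^m$. Otherwise both $|\cK_m(s)|$ and $2^{-k}s^m$ are at most $(16kn)^k$.
\end{proof}

\subsection{The mean square of $D(S)$.}

\begin{lemma}\label{growth}
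There are absolute constants $0<c_0\le\frac1{20}$ and $C_3\ge4$ such that the following holds for all large $q$. If $1\le k\le c_0\log q$ and $A$ is a pure set of size $r$ with $\Delta(A)\le N^{-2k}$, then
\[
\min\big(\phi,|A^k|^2\big)\ge\Big(\frac r{C_3k}\Big)^k.
\]
\end{lemma}

\begin{proof}
Call the left side $Z$. We may assume that $r\ge4k$. Let $m=2k$ and $n=\lfloor r/2\rfloor$, and choose $n$ disjoint pairs $a_i,a_i'$ in $A$. Give the set of points $(\chi,\theta)$ the measure $dw=w_k(\chi)\,d\theta/2\pi$, whose total mass is $O(16^kN)$. The vector $y=(y_1,\dots,y_n)$ is a function on this set with values in $[-2,2]^n$. Writing $y'$ for its value at a second point, we have
\[
\sum_{S\subset[n],\,|S|=m}D(S)^2=\iint e_m(y_1y_1',\dots,y_ny_n')\,dw\,dw'.
\]
Apply Theorem \ref{T5} on the left, and Lemma \ref{kraw} with $x_i=y_iy_i'/4$ on the right. This gives
\begin{equation}\label{upper}
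\iint(y\cdot y')^{2k}\,dw\,dw'\le C_4^k\big(n^{2k}+(kn)^kN^2\big)
\end{equation}
for an absolute constant $C_4$.

Let $\Gamma$ be the Gram matrix in $L^2(w)$ of the $n^k$ functions $y_{i_1}\cdots y_{i_k}$. The left side of \eqref{upper} is $\tr\Gamma^2$. By \eqref{wk}, Jensen's inequality and \eqref{orth},
\[
\tr\Gamma=\int|y|^{2k}\,dw\gg T_0^{-2k}N\Big(\frac1\phi\sum_{\chi\in\cG}\sum_{i=1}^n\frac{|z_i(\chi)|^2}2\Big)^k\ge T_0^{-2k}N\Big(\frac n2\Big)^k.
\]
Each $y_{i_1}\cdots y_{i_k}$ is a linear combination of the functions $e^{i(2j-k)\theta}\chi(uv^{-1})$, where $0\le j\le k$, $u\in A^j$ and $v\in A^{k-j}$. Hence $\Gamma$ has rank at most $(k+1)Z$. The Cauchy--Schwarz inequality for its nonzero eigenvalues gives $(\tr\Gamma)^2\le(k+1)Z\tr\Gamma^2$. Together with \eqref{upper} and $n\ge r/3$, this shows that
\[
\frac1Z\le C_5^k\Big(\frac1{N^2}+\Big(\frac kr\Big)^k\Big)
\]
for an absolute $C_5\ge2$. If $c_0$ is small enough, then $C_5^kN^{-2}\le1/(2\phi)\le1/(2Z)$. The lemma follows with $C_3=2C_5$.
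\end{proof}

\section{Proofs of Theorems 1 and 2.}

In both theorems we may assume that $A$ is pure. Since $q>r\ge C$, taking $C$ large makes $q$ large.

\begin{proof}[Proof of Theorem \ref{T1}]
Let $x=r/\log q$, so that $C\le x<q$, and put $k=\lceil2\log q/\log x\rceil$. For large $C$ we have $k\le3\log q/\log x\le c_0\log q$ and
\[
\Big(\frac r{C_3k}\Big)^k\ge\Big(\frac x{C_3}\Big)^k\ge x^{k/2}\ge q>\phi.
\]
The conclusion of Lemma \ref{growth} fails, and so $\Delta(A)>N^{-2k}\ge q^{-4k}\ge\exp(-12(\log q)^2/\log x)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
Write $d=d(A)\ge1$. We first show that
\begin{equation}\label{small}
|A^k|\le(er/d)^{2d}\qquad(1\le k\le r),
\end{equation}
using least representatives as in \cite{NR}. Order the vectors $\nu=(\nu_a)_{a\in A}$ of nonnegative integers by total degree, and then lexicographically. For $t\in A^k$, take the least $\nu$ with $\prod a^{\nu_a}=t$, so that $|\nu|\le k$. Its support is dissociated. Indeed, if two subsets $U,V$ of the support had the same product and $1_U<1_V$, then $\nu-1_V+1_U$ would be a smaller representative of $t$. There are $\binom kj$ vectors with $|\nu|\le k$ and a given support of size $j$. Hence $|A^k|\le\sum_{j\le d}\binom rj^2$, which implies \eqref{small}.

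Now put $k=\min(5d,\lfloor c_0\log q\rfloor)$, and let $C$ be large. If $k=5d$, then
\[
\Big(\frac r{C_3k}\Big)^k=\Big(\frac r{5C_3d}\Big)^{5d}>\Big(\frac{er}d\Big)^{4d}\ge|A^k|^2.
\]
Otherwise $(r/(C_3k))^k\ge(C/(5C_3))^{\lfloor c_0\log q\rfloor}>q$. In either case Lemma \ref{growth} gives $\Delta(A)>N^{-2k}\ge q^{-20d}$.
\end{proof}

\section{Proofs of Theorems 3 and 4.}

Here we estimate $D(S)$ arithmetically. For $|S|=2k$, a {\it word on $S$} is an expression $\prod_{i\in S}x_i^{\epsilon_i}$ with $x_i\in\{a_i,a_i'\}$, $\epsilon_i=\pm1$ and $\sum\epsilon_i=0$. There are at most $16^k$ words on $S$, and the inverse of a word is a word. Call a word {\it primed} if it involves some $a_i'$. Expanding \eqref{Ddef} gives
\begin{equation}\label{words}
D(S)=4^{-k}\sum_{\text{words }t\text{ on }S}\pm B_k(t),\qquad B_k(t)=\sum_\chi w_k(\chi)\chi(t),
\end{equation}
where the sign is $(-1)^{\#\{i\,:\,x_i=a_i'\}}$. The signs add up to zero.

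For $k=1$, the influence on $B_k(t)$ of small primes congruent to $t^{\pm1}$ was studied in \cite{FiM} and \cite{Lam}. We need a version for larger $k$. With $\hat f(v)=\int f(u)e^{iuv}du$, a residue calculation shows that $(\frac14+v^2)^{-k}=\hat f_k(v)$, where
\[
f_k(u)=e^{-|u|/2}p_k(|u|),\qquad p_k(u)=\sum_{j=0}^{k-1}\binom{2k-2-j}{k-1}\frac{u^j}{j!}.
\]
Fix a smooth $\eta\colon\R\to[0,1]$ that equals $1$ on $(-\infty,0]$ and $0$ on $[1,\infty)$.

\begin{lemma}\label{weil}
Let $k\ge2$ and $U\ge4k$, and put $\beta(n)=\Lambda(n)n^{-1}p_k(\log n)\eta(\log n-U)$. If $\chi\ne\chi_0$ is induced by the primitive character $\chi^*$, then
\[
\frac{2w_k(\chi)}{4^k}=p_k(0)\log q_\chi+\kappa_{\chi(-1)}-2\Re\sum_n\beta(n)\chi^*(n)+O\big(e^{-U/2}p_k(U)\log q\big).
\]
The constant in the error term is absolute. The numbers $\kappa_{\pm1}$ depend only on $k$ and $U$, and are $O_k(1)$.
\end{lemma}

\begin{proof}
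For an even, compactly supported function $f$ of class $C^2$, Weil's explicit formula (see \cite[Theorem 12.13]{MV}) reads
\[
\sum_\gamma\hat f(\gamma)=f(0)\log\frac{q_\chi}\pi+\int_\R\hat f(v)\Re\frac{\Gamma'}\Gamma\Big(\frac{2-\chi(-1)}4+\frac{iv}2\Big)\frac{dv}{2\pi}-2\Re\sum_n\frac{\Lambda(n)\chi^*(n)}{\sqrt n}f(\log n).
\]
Take $f(u)=f_k(u)\eta(|u|-U)$. For $u\ge U$ we have $0\le p_k'(u),p_k''(u)\le p_k(u)$ and
\[
p_k(u)\le p_k(U)(u/U)^k\le p_k(U)e^{(u-U)/4}.
\]
So $f_k-f$ and its second derivative have $L^1$ norms $O(e^{-U/2}p_k(U))$. Thus $\hat f_k(v)-\hat f(v)\ll e^{-U/2}p_k(U)/(1+v^2)$. This shows that the integral above is $O_k(1)$, and summing it over $v=\gamma$ by \eqref{count} gives the error term.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T3}]
We may assume that the given set $A$ is pure. For each $\varepsilon>0$, only $O_\varepsilon(q^{1-\varepsilon/2})$ characters have conductor below $q^{1-\varepsilon}$, by the divisor bound. Lemma \ref{weil} with $U=\log\log q$ therefore gives
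\[
\sum_\chi\big|w_k(\chi)-\tfrac124^kp_k(0)\log q\big|=o(N).
\]
So $B_k(1)\gg_kN$, while $B_k(t)=o(N)$ uniformly for $t\ne1$.

Let $m=2k$, and choose $a_1',\dots,a_m'\in A$ in turn. We require $a_j'$ to differ from all classes already in use, and we require that no word on $[m]$ whose last primed letter is $a_j'$ should equal $1$. Since a word and its inverse impose the same condition, at most $2m-1+4^{m-1}<16^k$ classes are excluded at each step. The choice is therefore possible.

Now no primed word equals $1$, whereas some unprimed word does. By \eqref{words}, $D([m])\gg_kN$. For large $q$, Theorem \ref{T5} shows that $A$ is biased.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T4}]
Put $L=\log\log q$, $k=\lceil\log L\rceil$ and $s=128k$. Then $2s\le r$ for large $q$, and it suffices to treat sets of size $2s$. Choose $a_1,a_1',\dots,a_s,a_s'$ independently and uniformly from the squares, or from the nonsquares. They are distinct with probability $1-o(1)$. Below, $S$ runs over the $2k$-element subsets of $[s]$. Each word on such a set is uniformly distributed on the group $H$ of squares.

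Apply Lemma \ref{weil} with $U=\log q+4L$, and put $P=p_k(\log q)$. Then $P\le p_k(\log n)\ll P$ for $q\le n\le e^{U+1}$. Define
\[
V(t)=\frac\phi P\sum_{n\equiv t\bmod q}\beta(n)\ge0.
\]
Every nonprincipal character mod $q$ is primitive. So orthogonality gives, for $t\ne\pm1$,
\begin{equation}\label{BV}
\frac{2B_k(t)}{4^kP}=\kappa-V(t)-V(t^{-1})+\mathcal E(t).
\end{equation}
Here $\kappa$ accounts for the missing principal character and does not depend on $t$. Also $\mathcal E(t)=\sum_\chi\mathcal E_\chi\chi(t)$, with $\mathcal E_\chi\ll q^{-1/2}/\log q$. The mean square of $\mathcal E$ on $H$ is thus $O((\log q)^{-2})$. There are at most $3^{2s}=L^{O(1)}$ words in all. Hence, with probability $1-o(1)$,
\begin{equation}\label{event}
\text{every word $t$ satisfies $t\ne\pm1$ and $|\mathcal E(t)|\le1$.}
\end{equation}

We need two facts about $V(t)$ for $t$ uniform on $H$. Set
\[
M=16^kL^2,\qquad X=\frac{q\log q}M,\qquad Y=\frac X{20\cdot16^k},
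\]
so that $q\le Y\le X=o(q\log q)$. Only $O(q/M)$ classes contain a prime power $n\le X$. The terms $n>X$ of $V(t)$ have mean $\ll\sum_{X<n\le e^{U+1}}\Lambda(n)/n\ll L$. Markov's inequality gives the first fact,
\begin{equation}\label{tail}
\Pr(V(t)>M)\ll L/M.
\end{equation}

Next let $\mathcal Q$ be the set of classes in $H$ that contain a prime in $(Y,2Y]$. By GRH, there are $\gg Y/\log q$ primes in this interval that are squares mod $q$. The sieve bound $\#\{p\le y:p+h\text{ prime}\}\ll(h/\phi(h))\,y/\log^2y$ (see \cite[Corollary 3.14]{MV}), summed over the multiples $h\le Y$ of $q$, shows that only $O(Y^2/(q\log^2q))=o(Y/\log q)$ pairs of these primes are congruent mod $q$. So $|\mathcal Q|\gg Y/\log q$, and we obtain the second fact:
\begin{equation}\label{spike}
\Pr(t\in\mathcal Q)\gg256^{-k}L^{-2},\qquad V(t)\ge\frac{\phi\log q}{2Y}\ge9\cdot16^kM\quad(t\in\mathcal Q).
\end{equation}

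For each $S$, fix an unprimed word $t_S$ on $S$. These words are pairwise independent, because each of any two involves a letter that the other does not. Since $\binom s{2k}\ge64^{2k}$, the number of $S$ with $t_S\in\mathcal Q$ has mean
\[
\mu\gg16^kL^{-2}\ge L^{1/2}.
\]
By Chebyshev's inequality, this number exceeds $\mu/2$ with probability $1-o(1)$.

Call $S$ {\it spoiled} if $V(t)>M$ for some primed word $t$ on $S$. Conditionally on $a_1,\dots,a_s$, every primed word is still uniform on $H$. By \eqref{tail}, the conditional probability that $S$ is spoiled is $O(16^kL/M)=O(1/L)$. The number of spoiled $S$ with $t_S\in\mathcal Q$ therefore has mean $O(\mu/L)$, and is less than $\mu/2$ with probability $1-o(1)$.

Thus, with probability $1-o(1)$, \eqref{event} holds and some unspoiled $S$ has $t_S\in\mathcal Q$. For this $S$, insert \eqref{BV} into \eqref{words}. The constant $\kappa$ cancels and all unprimed words carry a plus sign, so \eqref{spike} gives
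\[
-\frac{2D(S)}P\ge9\cdot16^kM-2\cdot16^kM-16^k\ge2.
\]
Hence $|D(S)|\ge P\ge(\log q)^{k-1}/(k-1)!>C_2^k$. By Theorem \ref{T5}, the chosen set is biased.
\end{proof}

\section{Remarks, Questions, and Open Problems.}

\noindent{\it What remains of the conjecture.\/}
By Theorems \ref{T1} and \ref{T2}, a counterexample must be a pure set of fewer than $C\log q$ classes, and each of its subsets $A'$ with at least two elements must satisfy $d(A')>|A'|/C$. We cannot exclude such sets. In particular, the conjecture remains open for general triples.

\medskip\noindent{\it Limits of the method.\/}
The proofs of Theorems \ref{T1} and \ref{T2} for pure sets use only the formula \eqref{RSf}, the counts \eqref{count}, and the symmetry between the zeros of $\chi$ and $\bar\chi$. Let $q$ be the product of the first $r$ primes congruent to $3$ mod $4$, so that $r\sim\log q/\log\log q$. For each $p\mid q$, let $a_p$ be the nonsquare that is $-1$ mod $p$ and $1$ mod $q/p$. The vectors $(\chi(a_p))_{p\mid q}$ are equidistributed on $\{\pm1\}^r$.

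Now replace the ordinates of every $L(s,\chi)$ in \eqref{RSf} by those of the real primitive character mod $q$. The counts \eqref{count} still hold. But the resulting distribution is invariant under all permutations of the $a_p$, so all orderings are equally likely. A threshold of smaller order than $\log q/\log\log q$ therefore requires further information about the zeros.

\medskip\noindent{\it Typical races of fixed size.\/}
The triple logarithm in Theorem \ref{T4} comes from the factor $L$ in \eqref{tail}. That factor reflects our crude treatment of the primes between roughly $q\log q$ and $q\log^4q$. It would be interesting to prove that almost all pure triples are biased.

\begin{thebibliography}{99}
\bibitem{Alon} N. Alon, Perturbed identity matrices have high rank: proof and applications, {\it Combin. Probab. Comput.} 18 (2009), 3--15.
\bibitem{Dav} H. Davenport, {\it Multiplicative Number Theory}, 3rd ed., Springer, 2000.
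\bibitem{FeM} A. Feuerverger and G. Martin, Biases in the Shanks--R\'enyi prime number race, {\it Experiment. Math.} 9 (2000), 535--570.
\bibitem{FiM} D. Fiorilli and G. Martin, Inequities in the Shanks--R\'enyi prime number race: an asymptotic formula for the densities, {\it J. Reine Angew. Math.} 676 (2013), 121--212.
\bibitem{FHL} K. Ford, A. J. Harper and Y. Lamzouri, Extreme biases in prime number races with many contestants, {\it Math. Ann.} 374 (2019), 517--551.
\bibitem{Good} I. J. Good, Generalizations to several variables of Lagrange's expansion, with applications to stochastic processes, {\it Proc. Cambridge Philos. Soc.} 56 (1960), 367--380.
\bibitem{HL} A. J. Harper and Y. Lamzouri, Orderings of weakly correlated random variables, and prime number races with many contestants, {\it Probab. Theory Related Fields} 170 (2018), 961--1010.
\bibitem{Lam} Y. Lamzouri, Prime number races with three or more competitors, {\it Math. Ann.} 356 (2013), 1117--1162; arXiv:1101.0836.
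\bibitem{LM} J. Lin and G. Martin, Densities in certain three-way prime number races, arXiv:1908.10902.
\bibitem{Liu} B. Liu, On a complete written proof of the Generalized Riemann Hypothesis for Dirichlet $L$-functions, arXiv:2611.38136.
\bibitem{MV} H. L. Montgomery and R. C. Vaughan, {\it Multiplicative Number Theory I: Classical Theory}, Cambridge University Press, 2007.
\bibitem{NR} M. B. Nathanson and I. Z. Ruzsa, Polynomial growth of sumsets in abelian semigroups, {\it J. Th\'eor. Nombres Bordeaux} 14 (2002), 553--560.
\bibitem{RS} M. Rubinstein and P. Sarnak, Chebyshev's bias, {\it Experiment. Math.} 3 (1994), 173--197.
\bibitem{Welch} L. R. Welch, Lower bounds on the maximum cross correlation of signals, {\it IEEE Trans. Inform. Theory} 20 (1974), 397--399.
\end{thebibliography}

\end{document}
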